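\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{definition}{\sc Definition}[section]
\newtheorem{theorem}[definition]{\sc Theorem}
\newtheorem{lemma}[definition]{\sc Lemma}
\newtheorem{proposition}[definition]{\sc Proposition}
\numberwithin{equation}{section}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title[Stability of least energy profiles]{A short proof of the stability of\\ least energy profiles for fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fast diffusion equation, asymptotic profile, Lyapunov stability, \L ojasiewicz inequality}
\subjclass[2020]{\emph{Primary}: 35K67; \emph{Secondary}: 35B35, 35B40}

\begin{abstract}
Akagi proved that every least energy asymptotic profile of the subcritical fast diffusion equation with Dirichlet condition is stable, whether or not it is isolated. We give a short proof in which the flow is estimated in the energy space only. It uses no smoothing estimate, no parabolic comparison principle and no continuous dependence on the data. The gradient inequality it needs is derived from the finite-dimensional one of \L ojasiewicz. The argument also gives a H\"older modulus of stability and applies to every bounded domain.
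\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded domain $\Omega\subset\mathbb R^N$ and an exponent $2<m<2N/(N-2)_+$, and write $\beta(w):=|w|^{m-2}w$. Our subject is the fast diffusion problem
\begin{equation}\label{fde}
\partial_t\beta(u)=\Delta u\ \mbox{ in }\Omega\times(0,\infty),\qquad
u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0\in H^1_0(\Omega),
\end{equation}
where $u_0\neq0$ may change sign. The solution first vanishes at a finite time $t_*=t_*(u_0)$, and it does so at the rate $(t_*-t)^{1/(m-2)}$ found by Berryman and Holland~\cite{BH}. The rescaled function
\begin{equation}\label{cv}
v(x,s):=(t_*-t)^{-1/(m-2)}u(x,t),\qquad s:=\log\frac{t_*}{t_*-t},
\end{equation}
satisfies, with $\lambda:=(m-1)/(m-2)$,
\begin{equation}\label{res}
\partial_s\beta(v)=\Delta v+\lambda\beta(v)=-J'(v),\qquad
J(w):=\frac12\int_\Omega|\nabla w|^2\,\d x-\frac\lambda m\int_\Omega|w|^m\,\d x .
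\end{equation}
Its initial value $v_0$ belongs to the \emph{phase set}
$$
\mathcal X:=\{w\in H^1_0(\Omega)\colon t_*(w)=1\}.
$$
The \emph{asymptotic profiles} of \eqref{fde} are the nontrivial solutions of
\begin{equation}\label{ell}
-\Delta\phi=\lambda\beta(\phi),\qquad\phi\in H^1_0(\Omega).
\end{equation}
Those which minimize $J$ among all nontrivial solutions are said to have \emph{least energy}. They have one sign, and by symmetry we may take them positive.

\begin{definition}[Stability of profiles~\cite{AK13}]\label{D}
A nontrivial solution $\phi$ of \eqref{ell} is called \emph{stable} if to each $\varepsilon>0$ there corresponds $\delta>0$ with the following property: every solution $v$ of \eqref{res} with $v_0\in\mathcal X$ and $\|v_0-\phi\|_{H^1_0(\Omega)}<\delta$ obeys $\sup_{s\ge0}\|v(s)-\phi\|_{H^1_0(\Omega)}<\varepsilon$.
\end{definition}

Akagi and Kajikiya~\cite{AK13} showed that isolated least energy profiles are stable. Isolation fails in thin annuli, where these profiles are not radial~\cite{Coffman}. For smooth domains the hypothesis was removed by Akagi~\cite{A16}. Later work has addressed rates of convergence, at nondegenerate profiles in~\cite{A23,AM} and at degenerate ones in~\cite{CMS,AIM}. In particular, Akagi, Ikoma and Maekawa~\cite{AIM} obtain quantitative estimates for nonnegative solutions under a Morse--Bott condition. We reprove the main theorem of~\cite{A16} in the following slightly stronger form.

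\begin{theorem}[Stability of least energy profiles]\label{T}
Let $\phi>0$ be a least energy solution of \eqref{ell}. There are $\delta,C>0$ and $\theta\in(0,1/2]$ such that
\begin{equation}\label{holder}
\sup_{s\ge0}\|v(s)-\phi\|_{H^1_0(\Omega)}\le C\|v_0-\phi\|_{H^1_0(\Omega)}^{2\theta}
\end{equation}
for every solution $v$ of \eqref{res} with $v_0\in\mathcal X$ and $\|v_0-\phi\|_{H^1_0(\Omega)}<\delta$. In particular, $\phi$ is stable.
\end{theorem}

The proof in~\cite{A16} quotes the \L ojasiewicz--Simon inequality of Feireisl and Simondon~\cite{FS}, which is restricted to functions with a prescribed $L^\infty$ bound. Since the data need not be bounded, a uniform smoothing estimate is first derived from~\cite{DK,DKV} and the comparison principle. An initial time interval, which that estimate does not cover, is treated by continuous dependence in $H^1_0(\Omega)$. The conclusion is then reached by contradiction along a sequence of solutions.

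Three observations make all these steps unnecessary.
\begin{enumerate}
\item The gradient inequality holds on a whole ball of $H^1_0(\Omega)$ around $\phi$, with no condition on size or sign (Proposition~\ref{P}). Analyticity is needed only along a finite-dimensional manifold. This manifold lies in the set $\{|w-\phi|<\phi\}$, where the binomial series provides it.
\item The dissipation of energy controls $J'(v)$ by H\"older's inequality alone (Lemma~\ref{L:diss}).
\item By convexity, the distance from $v$ to $\phi$ in $H^1_0(\Omega)$ is controlled by the energy and by the $H^{-1}$ distance from $\beta(v)$ to $\beta(\phi)$ (Lemma~\ref{L:conv}).
\end{enumerate}
The length of the curve $\beta(v)$ in $H^{-1}(\Omega)$ can then be estimated from $s=0$ on, and \eqref{holder} follows at once.

Several ingredients are borrowed. Bounding the length of an orbit by a power of the energy is \L ojasiewicz's idea~\cite{Loj}. It is also the core of~\cite{A16}, and Absil and Kurdyka~\cite{AbKu} used it to identify stable equilibria with local minimizers for analytic gradient flows in $\mathbb R^d$. They also showed that this fails for $C^\infty$ energies, so an input of this kind is to be expected. Observation (2) is taken from~\cite[\S2]{A23}, and the expansion behind (3) appears in~\cite[\S4]{A23}; both are used there for nondegenerate profiles. The proof of (1) is Simon's reduction~\cite{Simon}, carried out in two norms as in Chill's abstract theory~\cite{Chill} and in~\cite{ENS}. The use of the positivity of $\phi$ to handle a non-integer power goes back to~\cite{FS}, and the quotient $w/\phi$ is familiar from~\cite{BGV,CMS}. Our contribution is to run the reduction in $H^1_0(\Omega)$ and in the space of functions dominated by a multiple of $\phi$, and to draw from it a direct proof of stability. Estimate \eqref{holder} and the extension to nonsmooth domains appear to be new in this generality.

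Section~\ref{S:pre} recalls the standard facts we use and proves three elementary lemmas. Section~\ref{S:proof} contains the gradient inequality and the proof of Theorem~\ref{T}. Section~\ref{S:loc} treats the other positive profiles. The Appendix is needed only when $\partial\Omega$ is not smooth, a case not considered in~\cite{A16}.

\bigskip
\noindent{\bf Notation.}
We write $H:=H^1_0(\Omega)$, with inner product $(w_1,w_2):=\int_\Omega\nabla w_1\cdot\nabla w_2\,\d x$ and norm $\|\cdot\|$. The dual norm of $H^{-1}(\Omega)$ is $\|\cdot\|_*$, so that $G:=(-\Delta)^{-1}\colon H^{-1}(\Omega)\to H$ is an isometry. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $m':=m/(m-1)$. The letter $C$ stands for positive constants depending only on $\Omega$, $m$ and $\phi$.

\section{Preliminaries and Lemmas}\label{S:pre}

\subsection{Preliminaries}
The embedding $H\subset L^m(\Omega)$ is compact, and $L^{m'}(\Omega)\subset H^{-1}(\Omega)$. The map $\beta\colon L^m(\Omega)\to L^{m'}(\Omega)$ is of class $C^1$ and is Lipschitz on bounded sets. Hence $J\in C^2(H)$, and the Rayleigh quotient
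$$
Q(w):=\|w\|^2/\|w\|_m^2,\qquad w\in H\setminus\{0\},
$$
attains its infimum $S>0$.

Solutions are understood as in~\cite{A16}: for every $T>0$ one has $u\in L^\infty(0,T;H)$ and $\beta(u)\in W^{1,\infty}(0,T;H^{-1}(\Omega))$, and the equation holds in $H^{-1}(\Omega)$ at almost every time. Problem \eqref{fde} has a unique solution, which is continuous in $L^m(\Omega)$ and takes values in $H$ at every time. In particular, the solution of \eqref{res} with $v_0\in\mathcal X$ is given by \eqref{cv} with $u_0=v_0$ and $t_*=1$. We use the following classical energy relations~\cite{BH,AK13}.
\begin{itemize}
\item[(E1)] The function $\|u(t)\|_m^m$ is absolutely continuous, and $\frac{\d}{\d t}\|u\|_m^m=-m'\|u\|^2$ a.e.
\item[(E2)] The function $Q(u(t))$ is nonincreasing on $[0,t_*)$.
\item[(E3)] The function $J(v(s))$ is nonincreasing on $[0,\infty)$. Moreover, $z:=|v|^{(m-2)/2}v$ belongs to $W^{1,2}(0,T;L^2(\Omega))$ for all $T>0$, and
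$$
\frac4{mm'}\|\partial_sz\|_2^2\le-\frac{\d}{\d s}J(v)\quad\mbox{for a.e. }s>0.
$$
\end{itemize}
For arbitrary bounded domains and data of arbitrary sign, see~\cite[\S3]{AS}. The energy inequality is stated there for $u$; its rescaled form (E3) can be found in~\cite[\S2]{A23} and~\cite[\S\S2--3]{AM}.

We also quote two classical theorems on analytic maps.
\begin{itemize}
\item[(A1)] \emph{\L ojasiewicz inequality}~\cite{Loj}. If $g$ is real analytic near $0\in\mathbb R^d$, there are $\theta\in(0,1/2]$ and $c>0$ such that $|g(a)-g(0)|^{1-\theta}\le c|\nabla g(a)|$ for all $a$ near $0$.
\item[(A2)] \emph{Analytic inverse function theorem}~\cite[Chapter~4]{BT}. A map between Banach spaces which is analytic near a point, and whose derivative there is an isomorphism, has an analytic local inverse.
\end{itemize}

\subsection{Lemmas}
The first lemma is known from~\cite{AK13}. It is the only place where the proof of Theorem~\ref{T} uses the set $\mathcal X$ or the minimality of $\phi$.

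\begin{lemma}[Lower bound for the energy]\label{L:low}
If $\phi$ has least energy and $v_0\in\mathcal X$, then $J(v(s))\ge J(\phi)$ for all $s\ge0$.
\end{lemma}

\begin{proof}
By (E1) we have $\lambda\frac{\d}{\d t}\|u\|_m^{m-2}=-Q(u)$ a.e.\ on $(0,1)$, and $u(1)=0$. Integrating and using (E2), we get
$$
\lambda\|v(s)\|_m^{m-2}=\frac1{1-t}\int_t^1Q(u(\tau))\,\d\tau\in\big[S,\,Q(v(s))\big].
$$
The upper bound says that $\|v(s)\|^2\ge\lambda\|v(s)\|_m^m$. Together with the lower bound, it gives
$$
J(v(s))\ge\Big(\frac12-\frac1m\Big)\lambda\|v(s)\|_m^m\ge\Big(\frac12-\frac1m\Big)\lambda\Big(\frac S\lambda\Big)^{m/(m-2)}=:d_0 .
$$
A minimizer $w$ of $Q$, normalized by $\lambda\|w\|_m^{m-2}=S$, solves \eqref{ell} and has energy $d_0$. Therefore $d_0\ge J(\phi)$.
\end{proof}

\begin{lemma}[Dissipation controls the gradient, cf.~\cite{A23}]\label{L:diss}
Every solution of \eqref{res} with $v_0\in\mathcal X$ satisfies
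$$
\|J'(v)\|_*^2\le-C\|v\|_m^{m-2}\frac{\d}{\d s}J(v)\quad\mbox{for a.e. }s>0 .
$$
\end{lemma}

\begin{proof}
We have $\beta(v)=|z|^{2/m'-1}z$. Since $2/m'>1$, this is a $C^1$ function of $z\in L^2(\Omega)$ with values in $L^{m'}(\Omega)$. Thus $\partial_s\beta(v)=\frac2{m'}|v|^{(m-2)/2}\partial_sz$, and H\"older's inequality yields
$$
\|J'(v)\|_*=\|\partial_s\beta(v)\|_*\le C\|\partial_s\beta(v)\|_{m'}\le C\|v\|_m^{(m-2)/2}\|\partial_sz\|_2 .
$$
Now apply (E3).
\end{proof}

\begin{lemma}[Energy and distance]\label{L:conv}
If $\phi$ solves \eqref{ell}, then for all $w\in H$,
$$
J(w)-J(\phi)\le\frac12\|w-\phi\|^2\le J(w)-J(\phi)+\lambda\|\beta(w)-\beta(\phi)\|_*\|w-\phi\| .
$$
\end{lemma}

\begin{proof}
Testing \eqref{ell} with $w-\phi$ gives
$$
\frac12\|w-\phi\|^2-\big(J(w)-J(\phi)\big)=\lambda\int_\Omega\Big(\frac{|w|^m-|\phi|^m}m-\beta(\phi)(w-\phi)\Big)\d x .
$$
By convexity of $|\cdot|^m$, the integrand lies between $0$ and $(\beta(w)-\beta(\phi))(w-\phi)$.
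\end{proof}

\section{Proof of Theorem \ref{T}}\label{S:proof}

We begin with the gradient inequality, for which $\phi$ may be any positive solution.

\begin{proposition}[Gradient inequality in the energy space]\label{P}
Let $\phi>0$ solve \eqref{ell}. There are $r\in(0,1]$ and $\theta\in(0,1/2]$ such that
\begin{equation}\label{LS}
|J(w)-J(\phi)|^{1-\theta}\le C\|J'(w)\|_*\quad\mbox{for all }w\in H\mbox{ with }\|w-\phi\|<r .
\end{equation}
\end{proposition}

Let $F(w):=GJ'(w)=w-\lambda G\beta(w)$ be the gradient of $J$ in $H$. Then $F\in C^1(H;H)$, $\|F(w)\|=\|J'(w)\|_*$, $F(\phi)=0$, and
$$
F'(\phi)=I-A,\qquad Ah:=(m-1)\lambda G(\phi^{m-2}h).
$$
The operator $A$ is self-adjoint on $H$. It is compact, because it factors through the embedding $H\subset L^m(\Omega)$. Along with $H$ we use the Banach space
$$
V:=\{h\in H\colon h/\phi\in L^\infty(\Omega)\},\qquad\|h\|_V:=\|h\|+\|h/\phi\|_\infty .
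$$

\begin{lemma}[Linear regularity]\label{L:reg}
If $w\in H$ and $w-Aw\in V$, then $w\in V$.
\end{lemma}

\begin{proof}
Suppose that $\partial\Omega$ is smooth; the general case is in the Appendix. By elliptic regularity and Hopf's lemma, $\phi$ is bounded and $\operatorname{dist}(\cdot,\partial\Omega)\le C\phi$. Put $h:=Aw$ and $f:=w-h$. Then $-\Delta h=(m-1)\lambda\phi^{m-2}(h+f)$ with $\phi$ and $f$ bounded. The usual $L^p$ bootstrap~\cite[Chapter~9]{GT} gives $h\in C^1(\overline\Omega)$ with $h=0$ on $\partial\Omega$. Hence $h\in V$, and so $w=h+f\in V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
\emph{Step 1: $F$ and $J$ are analytic near $\phi$ in $V$.}
For $f\in L^\infty(\Omega)$ put $Tf:=\lambda G(\phi^{m-1}f)$. Since $T1=\phi$, the weak maximum principle gives $|Tf|\le\|f\|_\infty\phi$. So $T\colon L^\infty(\Omega)\to V$ is bounded. For $\|h\|_V<1$ we have
\begin{align*}
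F(\phi+h)&=\phi+h-T\big((1+h/\phi)^{m-1}\big),\\
J(\phi+h)&=\frac12\|\phi+h\|^2-\frac\lambda m\int_\Omega\phi^m(1+h/\phi)^m\,\d x .
\end{align*}
By the binomial series, $f\mapsto(1+f)^p$ is analytic from the open unit ball of $L^\infty(\Omega)$ into $L^\infty(\Omega)$ for every $p$. Hence $F\colon V\to V$ and $J\colon V\to\mathbb R$ are analytic near $\phi$. In particular, $F'(\phi)=I-A$ is bounded on $V$.

\smallskip
\emph{Step 2: reduction to finite dimensions.}
The kernel $K$ of $I-A$ in $H$ is finite-dimensional, and $K\subset V$ by Lemma~\ref{L:reg}. Let $P$ be the orthogonal projection of $H$ onto $K$, and set
$$
\Phi(w):=F(w)+P(w-\phi),\qquad L:=\Phi'(\phi)=I-A+P .
$$
The range of $I-A$ is orthogonal to $K$, so $L$ is injective. By the Fredholm alternative, $L$ is an isomorphism of $H$. If $Lh\in V$, then $h-Ah=Lh-Ph\in V$, whence $h\in V$ by Lemma~\ref{L:reg}. Thus $L$ is also an isomorphism of $V$.

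Applying (A2) in $V$, we obtain an analytic map $\psi$ from a neighborhood of $0$ in $K$ into $V$ such that
$$
\psi(0)=\phi,\qquad\Phi(\psi(a))=a .
$$
The function $g:=J\circ\psi$ is analytic near $0\in K$, and $g'(a)b=(F(\psi(a)),\psi'(a)b)$ for $b\in K$. By (A1), there is $\theta\in(0,1/2]$ such that
\begin{equation}\label{fin}
|J(\psi(a))-J(\phi)|^{1-\theta}\le C|\nabla g(a)|\le C\|F(\psi(a))\|\quad\mbox{for small }a\in K .
\end{equation}
(This is trivial if $K=\{0\}$.)

\smallskip
\emph{Step 3: return to $H$.}
Since $\Phi\in C^1(H;H)$ and $L$ is invertible on $H$, there is a ball $B\subset H$ centered at $\phi$ on which $F$ is Lipschitz and
$$
\|w_1-w_2\|\le C\|\Phi(w_1)-\Phi(w_2)\|\quad\mbox{for }w_1,w_2\in B .
$$
Let $\|w-\phi\|<r$, and put $a:=P(w-\phi)$ and $\widetilde w:=\psi(a)$. If $r$ is small, then $w,\widetilde w\in B$ and \eqref{fin} applies. We have $\Phi(w)-\Phi(\widetilde w)=F(w)$, and so $\|w-\widetilde w\|\le C\|F(w)\|$. Consequently $\|F\|\le C\|F(w)\|$ on the whole segment from $w$ to $\widetilde w$. The mean value theorem and \eqref{fin} now give
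$$
|J(w)-J(\phi)|\le|J(w)-J(\widetilde w)|+|J(\widetilde w)-J(\phi)|
\le C\|F(w)\|^2+C\|F(w)\|^{1/(1-\theta)} .
$$
As $1/(1-\theta)\le2$ and $F$ is bounded on $B$, this proves \eqref{LS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Take $r$ and $\theta$ from Proposition~\ref{P}. Let $v_0\in\mathcal X$ satisfy $\eta:=\|v_0-\phi\|<r/2$, and define
$$
E(s):=J(v(s))-J(\phi),\qquad D(s):=\|\beta(v(s))-\beta(\phi)\|_* .
$$
The function $D$ is continuous, and $D(0)\le C\eta$. The function $E$ is nonincreasing by (E3) and nonnegative by Lemma~\ref{L:low}. Lemma~\ref{L:conv} gives $E(s)\le E(0)\le\eta^2/2$, and then $\|v(s)-\phi\|^2\le\eta^2+2\lambda D(s)\|v(s)-\phi\|$. Therefore
\begin{equation}\label{dist}
\|v(s)-\phi\|\le\eta+2\lambda D(s)\quad\mbox{for all }s\ge0 .
\end{equation}

Let $\sigma\in[0,\infty]$ be the first time at which $D\ge r/(4\lambda)$. By \eqref{dist}, $\|v(s)-\phi\|<r$ for $s<\sigma$. On $(0,\sigma)$, then, inequality \eqref{LS} is available and Lemma~\ref{L:diss} reads $\|J'(v)\|_*^2\le-CE'$. We claim that
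\begin{equation}\label{length}
\|J'(v)\|_*\le-C\,(E^\theta)'\quad\mbox{a.e. on }(0,\sigma).
\end{equation}
Where $E>0$, this follows from $E^{1-\theta}\|J'(v)\|_*\le C\|J'(v)\|_*^2\le-CE'$. If $E$ reaches $0$, it stays there; from then on $E'=0$, and both sides of \eqref{length} vanish a.e.

Recall that $\partial_s\beta(v)=-J'(v)$, and that $E^\theta$ is nonnegative and nonincreasing on $[0,\sigma)$. Integrating \eqref{length}, we obtain for every finite $s\le\sigma$
\begin{equation}\label{final}
D(s)\le D(0)+\int_0^s\|J'(v(\tau))\|_*\,\d\tau\le C\eta+CE(0)^\theta\le C_1\eta^{2\theta},
\end{equation}
with $C_1$ independent of $v_0$. Choose $\delta\le r/2$ so that $C_1\delta^{2\theta}<r/(4\lambda)$, and let $\eta<\delta$. If $\sigma$ were finite, \eqref{final} would give $D(\sigma)<r/(4\lambda)$, contrary to the definition of $\sigma$. Hence $\sigma=\infty$, and \eqref{dist} and \eqref{final} yield \eqref{holder}.
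\end{proof}

\section{Local minimizers of $J$ over $\mathcal X$}\label{S:loc}

The same argument recovers the criteria of~\cite[\S\S3 and 5]{A16} for general positive profiles.

\begin{theorem}[Stability of positive profiles]
A solution $\phi>0$ of \eqref{ell} is stable if and only if there is $r_0>0$ such that $J(w)\ge J(\phi)$ for all $w\in\mathcal X$ with $\|w-\phi\|<r_0$. In that case \eqref{holder} holds.
\end{theorem}

\begin{proof}
Suppose that such an $r_0$ exists, and take $r\le r_0$ in Proposition~\ref{P}. If $v_0\in\mathcal X$, the solution of \eqref{fde} starting from $v(s)$ is $\tau\mapsto(1-t)^{-1/(m-2)}u(t+(1-t)\tau)$. It first vanishes at $\tau=1$, so $v(s)\in\mathcal X$. Hence $E\ge0$ at $s=0$ and on $[0,\sigma)$. This is all that the proof of Theorem~\ref{T} required from Lemma~\ref{L:low}.

If no such $r_0$ exists, there are $v_0\in\mathcal X$ arbitrarily close to $\phi$ with $E(0)<0$. Suppose that $\|v(s)-\phi\|<r$ for all $s\ge0$. Since $|E(s)|\ge|E(0)|$, Lemma~\ref{L:diss} and \eqref{LS} give $-CE'\ge|E(0)|^{2-2\theta}>0$ a.e. Then $E(s)\to-\infty$, although $J$ is bounded on bounded sets. So each of these solutions leaves the ball of radius $r$ around $\phi$, and $\phi$ is not stable.
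\end{proof}

\appendix

\section{Proof of Lemma \ref{L:reg} for nonsmooth domains}

We use the classical truncation method (cf.~\cite[Chapter~2]{LU}), with multiples of $\phi$ in place of constants. Let $h:=Aw$, suppose that $|w-h|\le M\phi$, and put $c:=(m-1)\lambda$. For $k>M$ define
$$
h_k:=(h-k\phi)_+\in H,\qquad\mu(k):=\int_{\{h>k\phi\}}\phi^m\,\d x,\qquad
y(k):=\int_\Omega\phi^{m-1}h_k\,\d x=\int_k^\infty\mu(j)\,\d j .
$$
By \eqref{ell} we have $(\phi,h_k)\ge0$, and also $w\le h_k+2k\phi$. Hence H\"older's inequality gives
$$
S\|h_k\|_m^2\le\|h_k\|^2\le(h,h_k)=c\int_\Omega\phi^{m-2}wh_k\,\d x
\le c\,\mu(k)^{1-2/m}\|h_k\|_m^2+2ck\,y(k).
$$
Since $\mu(k)\to0$ as $k\to\infty$, it follows that $\|h_k\|_m^2\le Cky(k)$ for large $k$. On the other hand, $y(k)\le\mu(k)^{1/m'}\|h_k\|_m$. Combining the two estimates, we get
$$
\mu(k)\ge\Big(\frac{y(k)}{Ck}\Big)^\gamma\quad\mbox{for large }k,\qquad\gamma:=\frac{m'}2<1 .
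$$
If $y$ never vanished, then $y'=-\mu$ would give $(y^{1-\gamma})'\le-(1-\gamma)(Ck)^{-\gamma}$ for a.e.\ large $k$. This is impossible, because $k^{-\gamma}$ is not integrable at infinity. Thus $y(k)=0$, that is, $h\le k\phi$, for some $k$. The same argument applied to $-w$ shows that $h\in V$, and therefore $w\in V$. \qed

\end{document}
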